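\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\DL}{\mathfrak{D}(L)}
\newcommand{\series}{k\langle\!\langle Y_1,Y_2\rangle\!\rangle}

\begin{document}

\title[Symmetric free group algebras]{Symmetric free group algebras in division rings generated by Lie algebras and orderable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16K40, 16S30, 16W10, 16W60, 17B63, 06F15}
\keywords{Division rings, valuations, involutions, free group algebra, universal enveloping algebra, ordered groups}

\begin{abstract}
Let $L$ be a Lie algebra over a field $k$ of characteristic different from two, and let $\DL$ be the Cohn--Lichtman division ring generated by its universal enveloping algebra. We determine when $\DL$ contains a noncommutative free group algebra. In characteristic zero this happens exactly when $L$ is nonabelian, and in odd characteristic exactly when $L$ is not locally finite. In both cases, for every involution of $L$, the free generators can be chosen symmetric.

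We also show that, for every field $k$ and every nonabelian orderable group $G$ with an involution, the Malcev--Neumann division ring of fractions of $k[G]$ contains a free group algebra with symmetric free generators.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the work on free subalgebras of division rings is organized around two statements. In both, $D$ is a division ring that is finitely generated and infinite dimensional over its center $Z$.
\begin{itemize}
\item[(A)] $D$ contains a free $Z$-algebra of rank two.
\item[(GA)] $D$ contains the group $Z$-algebra of a free group of rank two.
\end{itemize}
Makar-Limanov conjectured (A) in \cite{ML84}, after proving it for the division ring of fractions of the Weyl algebra \cite{ML83}. The two statements are equivalent when $Z$ is uncountable \cite{GS}. A counterexample to Kurosh's problem for division rings has recently been announced \cite{OAI}, and it violates both. The question is therefore which division rings satisfy them. When $D$ has an involution $*$, one also asks for free generators that are \emph{symmetric}, that is, fixed by $*$; see \cite{FGS13,FFG,Sa20}.

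\medskip

We deal with two classical families. Let $k$ be a field. For a Lie $k$-algebra $L$, we write $\DL$ for the division ring generated by the universal enveloping algebra $U(L)$ in the embedding of Cohn and Lichtman \cite{Co61,Li95}. A \emph{$k$-involution} of $L$ is a linear map with $x^{**}=x$ and $[x,y]^*=[y^*,x^*]$. One always exists, namely the principal involution $x\mapsto -x$. For an orderable group $G$, we write $k(G)$ for the division ring generated by $k[G]$ in the ring of Malcev--Neumann series. An \emph{involution} of $G$ is an anti-automorphism whose square is the identity. Involutions of $L$ and $G$ extend to $\DL$ and $k(G)$.

Suppose that $k$ has characteristic zero and that $L$ is nonabelian. Lichtman \cite{Li99} proved that $\DL$ contains a free algebra, and that it contains a free group algebra if $U(L)$ is an Ore domain. Free algebras with symmetric generators were found in \cite{FGS15} for the principal involution and a large class of Lie algebras. The closest results to ours are those of S\'anchez \cite[Theorems~1.1 and~1.2]{Sa20}. He obtained free group algebras with symmetric generators when $L$ is residually nilpotent, and also when $U(L)$ is an Ore domain and the involution satisfies one of two further conditions. Those conditions fail, for instance, for the nonabelian Lie algebra of dimension two. Our first theorem removes all of these hypotheses.

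\begin{theo}\label{theo:zero}
Let $k$ be a field of characteristic zero and $L$ be a nonabelian Lie $k$-algebra with a $k$-involution. Then $\DL$ contains two symmetric elements that freely generate a free group $k$-algebra.
\end{theo}

In positive characteristic this is false for finite dimensional $L$, and the papers just cited exclude that characteristic. We show that, in odd characteristic, finite dimensionality is the only obstruction. Recall that $L$ is \emph{locally finite} if its finitely generated subalgebras are finite dimensional.

\begin{theo}\label{theo:odd}
Let $k$ be a field of characteristic $p>2$ and $L$ be a Lie $k$-algebra with a $k$-involution. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $L$ is not locally finite.
\item $\DL$ contains a free $k$-algebra of rank two.
\item $\DL$ contains two symmetric elements that freely generate a free group $k$-algebra.
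\end{enumerate}
\end{theo}

The theorem covers finitely generated infinite dimensional Lie algebras in which every $\ad x$ is nilpotent. For those, even the implication (1)$\Rightarrow$(2) appears to be new.

\begin{coro}\label{coro:GA}
Statement {\rm(GA)} holds for $\DL$, for every Lie algebra $L$ over a field of characteristic different from two. The free generators can be chosen symmetric for any given $k$-involution of $L$.
\end{coro}

In characteristic two we obtain only a partial result for Lie algebras; see Remark~\ref{rem:two}.

\medskip

Now let $G$ be a nonabelian orderable group. Then $k(G)$ contains a free group algebra \cite{Sa14}. Symmetric free generators were found in \cite{FGS13} for the involution $g\mapsto g^{-1}$. For arbitrary involutions they were found in \cite[Theorem~1.3]{Sa20}, assuming that $G$ is residually torsion-free nilpotent and that $k$ has characteristic zero. Neither assumption is needed.

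\begin{theo}\label{theo:groups}
Let $k$ be any field and $G$ be a nonabelian orderable group with an involution. Then $k(G)$ contains two symmetric elements that freely generate a free group $k$-algebra.
\end{theo}

The strategy of \cite{Li99,FGS15,Sa20} is to descend to the Heisenberg Lie algebra and apply a theorem of Cauchon \cite{Ca}. We descend instead to a commutative differential field. It is the function field of a hypersurface in the projective space of the dual of $L$, with the derivation given by the Poisson bracket with an equation of the hypersurface. The free generators always have the form
\[
1+h^{-2},\qquad 1+h^{-1}fh^{-1},
\]
where the symbol of $h$ vanishes on the hypersurface. They are symmetric as soon as $h^*=\pm h$ and $f^*=f$.

\medskip

Section~\ref{sec:prelim} describes this descent and recalls how rational expressions are linearized. Section~\ref{sec:criterion} contains the freeness criterion. It is related to the criteria for free algebras in Ore extensions in \cite{ML83,BR,FFG}, which also rest on the study of poles and of differential equations without rational solutions.

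Theorem~\ref{theo:zero} is proved in Section~\ref{sec:zero}. Section~\ref{sec:odd} is devoted to odd characteristic. Its main point is Proposition~\ref{prop:quadric}, which produces a Hamiltonian derivation of infinite order in a strong sense. This is an algebraic counterpart of the existence of ample geodesics in sub-Riemannian geometry \cite{ABR}, with an anisotropic form in place of a positive definite one.

Section~\ref{sec:groups} deals with groups. There we follow the division into cases of \cite{Sa14}, and use a difference version of our criterion.

\section{Valuations, symbols and linear systems}\label{sec:prelim}

Let $\mathbb F$ be the free group on $g_1,g_2$. Two units $A,B$ of a $k$-algebra \emph{freely generate a free group $k$-algebra} if the homomorphism on $k[\mathbb F]$ given by $g_1\mapsto A$, $g_2\mapsto B$ is injective. By the Magnus--Fox theorem, $1+Y_1$ and $1+Y_2$ have this property in the power series algebra $\series$, for every field $k$; see \cite[Theorem~4.3]{Fox} and \cite[Section~2]{AD}.

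\subsection{On symbols and reductions}

Let $D$ be a division $k$-algebra with a valuation $\vartheta\colon D\to\mathbb Z\cup\{\infty\}$ that is trivial on $k$. Let $h\in D$ satisfy $\vartheta(h)=-1$, and let $F$ be an extension field of $k$ with a $k$-derivation $\delta$. A \emph{reduction along $h$ to $(F,\delta)$} is a $k$-algebra homomorphism $\rho\colon O\to F$, defined on a subalgebra $O$ of the valuation ring, with the following properties.
\begin{enumerate}[(R1)]
\item If $a\in O$, then $[h,a]\in O$ and $\rho([h,a])=\delta(\rho(a))$.
\item If $a\in O$ and $\vartheta(a)>0$, then $\rho(a)=0$, $ah\in O$ and $\rho(ah)=0$.
\end{enumerate}

\begin{lem}\label{lem:coefficients}
Let $\rho$ be a reduction along $h$, and let $a_0,a_1,\dotsc\in O$. If the series $\sum_{n\geq0}a_nh^{-n}$ converges to zero, then $\rho(a_n)=0$ for all $n$.
\end{lem}

\begin{proof}
We must have $\vartheta(a_0)>0$, so $\rho(a_0)=\rho(a_0h)=0$. Multiplying on the right by $h$ gives
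\[
(a_0h+a_1)+a_2h^{-1}+a_3h^{-2}+\dotsb=0.
\]
This is a relation of the same kind, and $\rho(a_0h+a_1)=\rho(a_1)$. The result follows by induction.
\end{proof}

We need only two facts about $\DL$. The valuation $\vartheta=-\deg$ of $U(L)$ extends to $\DL$ (\cite{Li95}, \cite[Section~2.6]{Co95}), and every $k$-involution of $L$ extends to $\DL$ (\cite[Proposition~5]{Ci}, \cite{FGS15}).

The \emph{symbol} $\bar a$ of a nonzero $a\in\DL$ is its leading term in $\gr_\vartheta\DL$. It has degree $-\vartheta(a)$. This graded division ring contains the symmetric algebra $S=\gr U(L)$, and hence all quotients of homogeneous elements of $S$. The Lie bracket extends to a Poisson bracket $\{\ ,\ \}$, of degree $-1$, on the field of fractions of $S$. A $k$-involution of $L$ extends to an automorphism $*$ of that field, and $\{a,b\}^*=\{b^*,a^*\}$.

Suppose that $\dim L\geq2$, and let $\pi\in S$ be homogeneous and irreducible. Let $S_\pi$ be the localization of $S$ at the homogeneous elements not divisible by $\pi$. The part of degree zero of $S_\pi/\pi S_\pi$ is a field $F_\pi$, the function field of the projective hypersurface $\pi=0$. We write $\phi|$ for the class in $F_\pi$ of an element $\phi\in S_\pi$ of degree zero. If $\eta\in\pi S_\pi$ is homogeneous of degree one, then $\{\eta,\ \}$ preserves degrees and the ideal $\pi S_\pi$. It therefore induces a $k$-derivation $\delta_\eta$ of $F_\pi$.

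The proof of the next lemma uses the asymptotic Ore condition that underlies Cohn's embedding.

\begin{lem}\label{lem:reduction}
Let $\eta\in\pi S_\pi$ and $\phi\in S_\pi$ be nonzero and homogeneous, of degrees one and zero respectively. The following hold true.
\begin{enumerate}[\rm(1)]
\item There exist $h\in\DL$, a reduction $\rho\colon O\to F_\pi$ along $h$ to $(F_\pi,\delta_\eta)$, and $f\in O$ with $\rho(f)=\phi|$.
\item Suppose that $\operatorname{char}k\neq2$ and that $*$ is a $k$-involution of $L$ with $\pi^*=\pm\pi$, $\eta^*=\pm\eta$ and $\phi^*=\phi$. Then we can arrange that $h^*=\pm h$ and $f^*=f$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Sigma$ be the multiplicative set of nonzero $s\in U(L)$ with $\pi\nmid\bar s$. Let $R$ be the closure in $\DL$ of the set of fractions $as^{-1}$, where $a\in U(L)$ and $s\in\Sigma$. We have
\[
s^{-1}a=as^{-1}+s^{-1}[a,s]s^{-1},\qquad \vartheta([a,s]s^{-1})>\vartheta(a).
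\]
By iteration, $s^{-1}a$ is a limit of fractions $bs^{-n}$ with $b\in U(L)$. The identities
\[
as^{-1}\cdot br^{-1}=a(s^{-1}b)r^{-1},\qquad as^{-1}+br^{-1}=\bigl(a+b(r^{-1}s)\bigr)s^{-1}
\]
then show that $R$ is a ring. The symbols of its nonzero elements are exactly the nonzero homogeneous elements of $S_\pi$.

For nonzero $a,b\in R$ we have $\vartheta([a,b])\geq\vartheta(a)+\vartheta(b)+1$, and the class of $[a,b]$ in that degree is $\{\bar a,\bar b\}$. Indeed, this holds in $U(L)$, it passes to fractions by the Leibniz rule, and it passes to $R$ by approximation.

Put $O=\{a\in R:\vartheta(a)\geq0\}$. Define $\rho(a)=\bar a|$ if $\vartheta(a)=0$, and $\rho(a)=0$ otherwise. Choose any $h,f\in R$ with symbols $\eta,\phi$. Then (R1) follows from the previous paragraph, and (R2) holds because $\pi$ divides $\eta$.

(2) Now $\Sigma^*=\Sigma$. If $h_1=as^{-1}$ has symbol $\eta$, then $h_1^*=(s^*)^{-1}a^*$ belongs to $R$ and has symbol $\eta^*=\epsilon\eta$, where $\epsilon=\pm1$. Take $h=\frac12(h_1+\epsilon h_1^*)$. The element $f$ is obtained in the same way.
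\end{proof}

\subsection{On linear systems}

We recall a standard device from the theory of rational series \cite{BeRe}. Let $\Lambda$ be $k[X]$ or $k[X,X^{-1}]$. A \emph{system} is a quadruple $(\varepsilon,\lambda,T,\nu)$ consisting of an element, a row, a square matrix and a column over $\Lambda$. The last three have the same size, possibly zero.

Let $\mathcal A$ be a $k$-algebra with an element $t$ and a homomorphism $\Lambda\to\mathcal A$, $X\mapsto f$. Assume that $1-tT$ is invertible over $\mathcal A$ for every square matrix $T$ over $\Lambda$, and put $\Gamma_T=(1-tT)^{-1}t$. The \emph{value} of the system in $\mathcal A$ is $\varepsilon+\lambda\Gamma_T\nu$.

\begin{lem}\label{lem:systems}
Let $(\varepsilon,\lambda,T,\nu)$ and $(\varepsilon',\lambda',T',\nu')$ have values $a$ and $a'$. Then $a+a'$ and $aa'$ are the values of
\begin{gather*}
\left(\varepsilon+\varepsilon',\ (\lambda\ \ \lambda'),\ \begin{pmatrix}T&0\\0&T'\end{pmatrix},\ \begin{pmatrix}\nu\\ \nu'\end{pmatrix}\right),\\
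\left(\varepsilon\varepsilon',\ (\lambda\ \ \varepsilon\lambda'),\ \begin{pmatrix}T&\nu\lambda'\\0&T'\end{pmatrix},\ \begin{pmatrix}\nu\varepsilon'\\ \nu'\end{pmatrix}\right),
\end{gather*}
respectively. If $\varepsilon=1$, then $a$ is invertible, and $a^{-1}$ is the value of $(1,-\lambda,T-\nu\lambda,\nu)$.
\end{lem}

\begin{proof}
The sum is clear. For the product, the upper right block of $\Gamma$ is $\Gamma_T\nu\lambda'\Gamma_{T'}$. For the inverse, use
\[
\Gamma_T-\Gamma_{T-\nu\lambda}=\Gamma_T\nu\lambda\Gamma_{T-\nu\lambda}=\Gamma_{T-\nu\lambda}\nu\lambda\Gamma_T.\qedhere
\]
\end{proof}

These formulas do not depend on $\mathcal A$. This allows us to transfer a relation from a division ring to $\series$.

\section{Free group algebras in division rings with a reduction}\label{sec:criterion}

Let $F$ be an extension field of $k$ with a $k$-derivation $\delta$. We say that $s\in F$ is \emph{admissible} in either of the following situations.
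\begin{enumerate}[(a)]
\item The characteristic is zero and $s=x/(x^2-1)$, where $x\in F$ and $\delta x=x\neq0$. Then $x$ is transcendental over $k$. We put $C=k$ and $K=k(x)$.
\item The characteristic is $p>0$ and the differentials $d(\delta^ns)$, $n\geq0$, are linearly independent in $\Omega_{F/k}$. We put $C=kF^p$ and $K=C(s,\delta s,\delta^2s,\dotsc)$.
\end{enumerate}
In both cases $\delta K\subseteq K$, $\delta C=0$ and $s\notin C$.

\begin{lem}\label{lem:constant}
Let $s$ be admissible. Let $T_0,T_1\in M_n(k)$, where $T_1$ is nilpotent and the eigenvalues of $T_0$ belong to $\{0,\pm\sqrt{-1}\}$. Let $M$ be a $K$-subspace of $K^n$ that is stable under the operator $T_0+sT_1-\delta$. Then $M$ is spanned by $M_0=M\cap C^n$, and $M_0$ is stable under $T_0$ and $T_1$.
\end{lem}

\begin{proof}
The second assertion follows from the first. Indeed, if $w\in M_0$, then $T_0w+sT_1w\in KM_0$, and $1,s$ are linearly independent over $C$. To prove the first assertion we may suppose that $r=\dim M>0$.

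\emph{Case} (a). The line $\bigwedge^rM$ is spanned by a vector $a$ whose coordinates are coprime polynomials in $x$. Let $T_0',T_1'$ be the operators that $T_0,T_1$ induce on $\bigwedge^rk^n$ by the Leibniz rule. Then $T_1'$ is nilpotent, the eigenvalues of $T_0'$ lie in $\mathbb Z\sqrt{-1}$, and
\[
T_0'a+\frac{x}{x^2-1}T_1'a-x\frac{da}{dx}=\mu a\qquad\text{for some }\mu\in k(x).
\]
By coprimality, $m=(x^2-1)\mu$ is a polynomial. For $\xi=\pm1$ we get $\xi T_1'a(\xi)=m(\xi)a(\xi)$ with $a(\xi)\neq0$, so $m(\xi)=0$. Thus $\mu$ is a polynomial, and comparing degrees gives $\mu\in k$.

Let $a$ have degree $d$ and leading coefficient $a_d$. Looking at $x=0$ and at $x=\infty$, we obtain
\[
T_0'a(0)=\mu a(0),\qquad T_0'a_d=(\mu+d)a_d.
\]
Hence $d\in\mathbb Z\cap\mathbb Z\sqrt{-1}=\{0\}$. So the Pl\"ucker coordinates of $M$ lie in $k$, and $M$ has a basis in $k^n$.

\emph{Case} (b). Put $K_{-1}=C$ and $K_j=K_{j-1}(\delta^js)$ for $j\geq0$. The independence of the differentials gives $[K_j:K_{j-1}]=p$. Write $g\in K_j\setminus K_{j-1}$ as a polynomial of degree less than $p$ in $\delta^js$ over $K_{j-1}$. Then $\delta g\in g'\,\delta^{j+1}s+K_j$ with $0\neq g'\in K_j$. Therefore $\delta g\notin K_j$.

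After permuting coordinates, $M$ is spanned by the columns of a matrix $\binom IG$, with $I$ the identity matrix of size $r$. Write $(T_0+sT_1)\binom IG=\binom{Q}{Q'}$. The stability of $M$ means that $\delta G=Q'-GQ$. Suppose that some entry of $G$ is not in $C$, and let $j\geq0$ be least such that all entries lie in $K_j$. Then all entries of $\delta G$ lie in $K_j$, which contradicts the previous paragraph.
\end{proof}

\begin{theo}\label{theo:criterion}
Let $D$ be a valued division $k$-algebra and $\rho\colon O\to F$ be a reduction along $h$ to $(F,\delta)$. Let $f\in O$ be such that $s=\rho(f)$ is admissible. Then $1+h^{-2}$ and $1+h^{-1}fh^{-1}$ freely generate a free group $k$-algebra.
\end{theo}

\begin{proof}
We use systems over $\Lambda=k[X]$ and evaluate them in two algebras. The first is $D$, with $t=h^{-1}$ and $X\mapsto f$. There $1-tT$ is invertible because the entries of $tT$ have positive valuation. The second is $\series$, with $t=Y_1$ and $X\mapsto Y_2$.

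Let $b\in\{1,X\}$. By Lemma~\ref{lem:systems}, the elements $1+tbt$ and $(1+tbt)^{-1}$ are values of systems with $\varepsilon,\lambda,\nu$ over $k$ and with matrices
\[
\begin{pmatrix}0&b\\0&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&b\\-1&0\end{pmatrix},
\]
respectively. Let $\alpha\in k[\mathbb F]$. By the same lemma, a single system $(\varepsilon,\lambda,T,\nu)$ has value $\alpha(1+t^2,\,1+tXt)$ in both algebras. Here $\varepsilon,\lambda,\nu$ are over $k$. The matrix $T$ is block upper triangular, with diagonal blocks as above and all other blocks over $k$. Hence $T=T_0+XT_1$, where $T_0,T_1$ satisfy the hypotheses of Lemma~\ref{lem:constant}.

Suppose that the value in $D$ is zero. For a column $w$ over $O$, put $\nabla w=Tw-[h,w]$. From $(h-T)w=wh-\nabla w$ and $\Gamma_T=(h-T)^{-1}$ we get
\[
\Gamma_Tw=wh^{-1}+\Gamma_T(\nabla w)h^{-1}.
\]
Iterating this identity gives
\[
0=\varepsilon+\lambda\Gamma_T\nu=\varepsilon+\sum_{n\geq0}\lambda(\nabla^n\nu)h^{-n-1}.
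\]
By Lemma~\ref{lem:coefficients} and (R1), we have $\varepsilon=0$ and $\lambda(T_0+sT_1-\delta)^n\nu=0$ for all $n$.

Apply Lemma~\ref{lem:constant} to the $K$-span of the columns $(T_0+sT_1-\delta)^n\nu$. The resulting space $M_0$ contains $\nu$, is stable under $T_0$ and $T_1$, and is annihilated by $\lambda$. Thus $\lambda T_{j_1}\dotsm T_{j_n}\nu=0$ for all $j_1,\dotsc,j_n\in\{0,1\}$. So the value of the system in $\series$ is also zero:
\[
\alpha(1+Y_1^2,\ 1+Y_1Y_2Y_1)=0.
\]
The words $Y_1^2$ and $Y_1Y_2Y_1$ freely generate a free monoid. By the Magnus--Fox theorem, $\alpha=0$.
\end{proof}

\section{Free group algebras in division rings generated by universal enveloping algebras in characteristic zero}\label{sec:zero}

In this section and the next, an \emph{eigenvector} is a nonzero $a\in L$ with $a^*=\pm a$. Since the characteristic is not two, every $*$-invariant subspace of $L$ has a basis of eigenvectors.

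\begin{proof}[Proof of Theorem~\ref{theo:zero}]
By Theorem~\ref{theo:criterion}, it is enough to find a reduction along an element $h$ with $h^*=\pm h$, and a symmetric $f$ with $\rho(f)$ admissible.

\emph{Case 1: for some eigenvector $z$, the map induced by $\ad z$ on $L/kz$ is not a scalar.} Take $\pi=z$. There are eigenvectors $a,b\notin kz$ such that $z$ does not divide $[z,a]b-a[z,b]$ in $S$. Otherwise, unique factorization in $S/zS$ would show that $\ad z$ multiplies all members of a basis of $L/kz$ by the same scalar.

Put $x=a^2/b^2$. Both $x$ and
\[
\{z,x\}=2a\bigl([z,a]b-a[z,b]\bigr)/b^3
\]
are units of $S_\pi$ of degree zero. Define $\eta=zx/\{z,x\}$. Then $\delta_\eta(x|)=x|\neq0$. In particular $x|$ is transcendental over $k$, so $\phi=x/(x^2-1)$ belongs to $S_\pi$, and $\phi|$ is admissible. Finally $x^*=x$, so $\phi^*=\phi$ and $\eta^*=-\eta$. Lemma~\ref{lem:reduction} provides $h$ and $f$.

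\emph{Case 2: for every eigenvector $z$, the map induced by $\ad z$ on $L/kz$ is a scalar.} Choose eigenvectors $a,b$ with $e=[a,b]\neq0$. Then $e\in ka+kb$, so $ka+kb$ is a nonabelian subalgebra, and $e$ is an eigenvector. A suitable multiple $h$ of $a$ or of $b$ satisfies $[h,e]=e/2$.

The division subring generated by $h$ and $e$ is the Ore ring of fractions of $k(e)[h;\delta]$, where $\delta e=e/2$. Give it the valuation $-\deg_h$. The identity map of $k(e)$ is then a reduction along $h$. The element $x=e^2$ is symmetric and $\delta x=x$, so we may take $f=x/(x^2-1)$.
\end{proof}

\section{Free group algebras in division rings generated by universal enveloping algebras in odd characteristic}\label{sec:odd}

Throughout this section $k$ has characteristic $p>2$. If some $\ad z$ is not locally finite, a hyperplane will again be enough. Otherwise we use a hypersurface that is a quadric with $p$-th powers as coefficients.

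\subsection{A technical result}

\begin{prop}\label{prop:quadric}
Let $V$ be a subspace of $L$ with basis $z,x_1,\dotsc,x_m$. Suppose that $[z,V]\subseteq V$ and that $V$ generates an infinite dimensional subalgebra. Let $e_0,\dotsc,e_m\in L$ be linearly independent modulo $V$, and put
\[
\pi=\sum_{i=1}^me_i^px_i^2-e_0^pz^2,\qquad \eta=\frac{\pi}{2e_0^pz}.
\]
Then $\pi$ is irreducible and, for some $i$, the element $(x_i/z)|$ of $(F_\pi,\delta_\eta)$ is admissible.
\end{prop}

\begin{proof}
Extend $z,x_1,\dotsc,x_m,e_0,\dotsc,e_m$ to a basis of $L$. As a polynomial in $e_0$, $\pi$ is primitive. Moreover $\sum_{i\geq1}e_i^px_i^2/z^2$ is not a $p$-th power, since its derivative with respect to $x_1$ is nonzero. Hence $\pi$ is irreducible.

Write $F=F_\pi$ and $\delta=\delta_\eta$. For a subfield $E\supseteq k$ of $F$, write $L_E=E\otimes_kL$ and $V_E=E\otimes_kV$. Let $\chi\colon L_F\to F$ be the $F$-linear map with $\chi(a)=(a/z)|$ for $a\in L$. Put
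\[
y_i=\chi(x_i),\qquad \tau_i=\bigl(\chi(e_i)/\chi(e_0)\bigr)^p,\qquad v_i=x_i-y_iz\in L_F\qquad(1\leq i\leq m).
\]
Then $\sum\tau_iy_i^2=1$. Define
\[
u=\sum_i\tau_iy_iv_i=\sum_i\tau_iy_ix_i-z,\qquad\gamma=\chi([u,z]).
\]
Let $P=\ker\chi$, and let $V_0=P\cap V_F$. The space $V_0$ has basis $v_1,\dotsc,v_m$ and contains $u$.

\medskip
\noindent\underline{Step 1: an anisotropic form.}
Define a symmetric bilinear form on $V_0$ by $\langle v_i,v_i\rangle=\tau_i^{-1}$ and $\langle v_i,v_j\rangle=0$ for $i\neq j$. We claim that it is anisotropic. It suffices to show that $\sum\tau_ic_i^2=0$, with $c_i\in F$, forces all $c_i=0$.

Let $F_1$ be the rational function field generated over $k$ by the $\chi(a)$, for the basis elements $a\neq z,e_0$. Then $F=F_1(\chi(e_0))$ and $F^p\subseteq F_1$. Taking $p$-th powers gives $\sum_i\chi(e_i)^{p^2}(c_i^p)^2=0$ in $F_1$. Multiply by the square of a common denominator of the $c_i^p$, and fix a monomial order. In the leading monomial of the $i$-th summand, $\chi(e_i)$ is the only variable with odd exponent. So the leading monomials of the nonzero summands are distinct, and all $c_i$ vanish.

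\medskip
\noindent\underline{Step 2: two connections.}
Since $p$-th powers are Poisson central, the chain rule gives $\delta\chi(a)=\chi([u,a])-\gamma\chi(a)$ for $a\in L$. Thus the operator
\[
\nabla_0=\delta\otimes1+\ad u-\gamma
\]
on $L_F$ satisfies $\chi\nabla_0=\delta\chi$, and so it preserves $P$. Put $\omega(w,w')=\chi([w,w'])$. As $\nabla_0+\gamma$ is a derivation of the Lie ring $L_F$, we have
\begin{equation}\label{eq:parts}
\omega(\nabla_0w,w')+\omega(w,\nabla_0w')=(\delta-\gamma)\,\omega(w,w').
\end{equation}

Let $\Theta\colon L_F\to\Omega_{F/k}$ be the $F$-linear map with $\Theta(a)=d\chi(a)$ for $a\in L$. The field $F$ is the field of fractions of $S/(z-1,\pi)$, and $d\pi$ corresponds to $2\chi(e_0)^pu$. Therefore
\[
\ker\Theta=Fz+Fu,\qquad P\cap\ker\Theta=Fu,\qquad\Theta(v_i)=dy_i.
\]
Let $\mathcal L$ be the Lie derivative on $\Omega_{F/k}$, given by $\mathcal L(a\,db)=\delta(a)\,db+a\,d(\delta b)$. Differentiating the formula for $\delta\chi(a)$ yields
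\[
\mathcal L\Theta(w)=\Theta(\nabla_0w)+\sum_i\tau_i\,\omega(x_i,w)\,dy_i-\chi(w)\,d\gamma\qquad(w\in L_F).
\]
We may replace $x_i$ by $v_i$ here, because $\sum\tau_iy_i\,dy_i=0$. Hence, on $P$,
\begin{equation}\label{eq:nabla}
\mathcal L\Theta=\Theta\nabla,\qquad\text{where }\nabla=\nabla_0+\Phi,\quad\Phi(w)=\sum_i\tau_i\,\omega(v_i,w)\,v_i.
\end{equation}

Let $W_n$ be the $F$-span of the $\nabla_0^jv_i$ with $0\leq j\leq n$ and $1\leq i\leq m$. Put $W_n=0$ for $n<0$, and $W=\bigcup W_n$. Since $\Phi(P)\subseteq V_0=W_0$, we have $\nabla^nv\equiv\nabla_0^nv\pmod{W_{n-1}}$ for $v\in V_0$. So $W_n$ is also spanned by the $\nabla^jv_i$ with $j\leq n$. By \eqref{eq:nabla}, $\Theta(\nabla^jv_i)=d(\delta^jy_i)$.

Suppose, for a contradiction, that no $y_i$ is admissible. Then, for each $i$, some $d(\delta^ny_i)$ lies in the span of its predecessors, and that span is stable under $\mathcal L$. Hence $\Theta(W)$, and with it $W$, is finite dimensional.

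Let $C=kF^p$, and let $E$ be the field generated over $C$ by all $\delta^jy_i$. Then $\delta E\subseteq E$ and $dE\subseteq\Theta(W)$. Also $\gamma\in E$, because $[z,V]\subseteq V$. Thus $L_E$ contains $u$ and the $v_i$, and it is stable under $\nabla_0$. Put $W_n^E=W_n\cap L_E$, which is the $E$-span of the $\nabla_0^jv_i$ with $j\leq n$, and put $W^E=W\cap L_E$.

\medskip
\noindent\underline{Step 3: $\omega(v_i,w)\in E$ for all $i$ and all $w\in W^E$.}
Suppose not, and let $r\geq0$ be least such that this fails for some $w\in W_r^E$. Then $\Phi(W_{r-1}^E)\subseteq W_0^E$. Since $F^p\subseteq E$, there is an $E$-derivation $\psi$ of $F$ for which the matrix
\[
b_{ij}=\psi\bigl(\omega(v_i,\nabla_0^rv_j)\bigr)
\]
is nonzero. By \eqref{eq:parts} and induction on $l$, we have $\omega(\nabla_0^lv_i,\nabla_0^{l'}v_j)\in E$ whenever $l+l'<r$. Applying \eqref{eq:parts} a further $r$ times gives
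\[
\omega(\nabla_0^rv_i,v_j)\equiv(-1)^r\omega(v_i,\nabla_0^rv_j)\pmod E.
\]
Hence $b_{ji}=(-1)^{r+1}b_{ij}$.

Define an $F$-linear map $N\colon V_0\to V_0$ by $Nv_j=\sum_i\tau_ib_{ij}v_i$. Then $\langle v_i,Nv_j\rangle=b_{ij}$, so $N$ is nonzero and either self-adjoint or skew-adjoint. We have $\langle Nv,Nv\rangle=\pm\langle v,N^2v\rangle$, so Step~1 gives $\ker N^2=\ker N$. Thus $N$ is not nilpotent. We obtain a contradiction by proving that it is.

Let $\psi$ act on $L_F$ as $\psi\otimes1$. It annihilates $L_E$ and preserves each $W_n$. For $w\in V_0$ we have $\psi(\nabla_0^jw)\equiv\nabla_0^j\psi(w)\pmod{W_{j-1}}$. For $v\in W_0^E$, the minimality of $r$ gives $\psi(\Phi\nabla_0^rv)=Nv$.

Fix $v\in W_0^E$. By induction on $n$,
\begin{align*}
\nabla^nv&\in\nabla_0^nv+W_{n-1}^E&&(n\leq r),\\
\nabla^nv&\in\nabla_0^{n-r-1}(\Phi\nabla_0^rv)+W^E+W_{n-r-2}&&(n>r).
\end{align*}
The first line, and the case $n=r+1$, follow from $\Phi(W_{r-1}^E)\subseteq W_0^E$. The remaining cases follow from $\Phi(P)\subseteq W_0$. Applying $\psi$, we get
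\begin{equation}\label{eq:psi}
\begin{aligned}
\psi(\nabla^nv)&=0&&(n\leq r),\\
\psi(\nabla^nv)&\equiv\nabla_0^{n-r-1}Nv\pmod{W_{n-r-2}}&&(n>r).
\end{aligned}
\end{equation}
In particular, $\psi(\nabla^nv)\in W_{n-r-1}$ for all $n$.

Let $Z_n$ be the kernel of the $F$-linear map $V_0\to W_n/W_{n-1}$ induced by $\nabla_0^n$. These subspaces increase with $n$, and each is spanned by its elements in $L_E$. Since $W$ is finite dimensional, $Z_n=V_0$ for large $n$.

Take $n>r$ and $v\in Z_n\cap L_E$. The form $\Theta(\nabla^nv)=\mathcal L^n\Theta(v)$ lies in the $E$-span of $dE$. It also lies in the $F$-span of the $d(\delta^jy_i)$ with $j<n$. A $p$-basis of $E$ over $C$ extends to one of $F$ over $C$, so the map $F\otimes_E\Omega_{E/C}\to\Omega_{F/C}=\Omega_{F/k}$ is injective. Hence the form lies in the $E$-span of those $d(\delta^jy_i)$. Consequently
\[
\nabla^nv=\sum_i\sum_{j<n}c_{ij}\nabla^jv_i+cu,\qquad c_{ij}\in E,\quad c\in F.
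\]
Applying $\psi$ and using \eqref{eq:psi}, we find that $\nabla_0^{n-r-1}Nv\in W_{n-r-2}+Fu$. Since $u\in W_0$, this shows that
\[
NZ_n\subseteq Z_{n-r-1}\quad(n\geq r+2),\qquad NZ_{r+1}\subseteq Fu.
\]
So some power of $N$ maps $V_0$ into $Fu$.

It remains to check that $Nu=0$, for which it is enough that $\omega(v_i,\nabla_0^ru)\in E$ for all $i$. We have $\nabla_0u=(\delta\otimes1)u-\gamma u\in V_E\cap P=W_0^E$. If $r\geq1$, then $\nabla_0^ru\in W_{r-1}^E$, and we are done. If $r=0$, the equality $\chi(\nabla_0v_i)=0$ gives $\omega(u,v_i)=\delta y_i\in E$. Thus $N$ is nilpotent, and Step~3 is proved.

\medskip
\noindent\underline{Step 4: $W'=W+Fz$ is a subalgebra of $L_F$.}
Let $w\in W^E$, and write $[v_i,w]=\sum_lc_la_l$ with $c_l\in E$ and $a_l\in L$. Then
\[
\Theta([v_i,w])=d\bigl(\omega(v_i,w)\bigr)-\sum_l\chi(a_l)\,dc_l.
\]
By Step~3, the right hand side lies in $\Theta(W)$. Hence $[v_i,w]\in W+\ker\Theta=W'$. Moreover $V_F\subseteq W'$, and both $[v_i,z]$ and $\nabla_0z$ lie in $V_F$. So $[V_0,W']\subseteq W'$ and $\nabla_0W'\subseteq W'$.

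The normalizer of $W'$ in $L_F$ is therefore an $F$-subspace that contains $V_0$ and is stable under the derivation $\nabla_0+\gamma$. It follows that it contains $W$. Since $W'=W+Fz$, we conclude that $[W',W']\subseteq W'$.

Thus $V$ lies in a finite dimensional subalgebra of $L_F$. This contradicts the hypothesis on $V$.
\end{proof}

\subsection{On conjecture (GA) and its involutional version}

\begin{proof}[Proof of Theorem~\ref{theo:odd}]
Clearly (3) implies (2).

Suppose that $L$ is locally finite. Every finite subset of $\DL$ lies in the division subring generated by some finite dimensional subalgebra $L_0$. This subring is the Ore ring of fractions of $U(L_0)$, which is finite dimensional over its center \cite[p.~204]{Ja}. It satisfies a polynomial identity, so it contains no free algebra of rank two. Thus (2) implies (1).

Now assume (1), and fix an eigenvector $z$. By Lemma~\ref{lem:reduction} and Theorem~\ref{theo:criterion}, it is enough to find $\pi$, $\eta$ and an element $y\in S_\pi$ of degree zero such that $\pi^*=\pm\pi$, $\eta^*=\pm\eta$, $y^*=\pm y$ and $y|$ is admissible. Indeed, $\phi=y^2$ then satisfies $\phi^*=\phi$. Also $\phi|$ is admissible, because $d(\phi|)$ is a nonzero multiple of $d(y|)$, so the two forms generate the same infinite dimensional $\mathcal L$-stable subspace.

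\emph{Case 1: $\ad z$ is not locally finite.} There is an eigenvector $a_0$ such that the eigenvectors $a_n=(\ad z)^na_0$, $n\geq0$, are linearly independent. They remain independent modulo $kz$, as one sees by applying $\ad z$ to a relation. Take $\pi=\eta=z$ and $y=a_1/a_0$. The elements $q_n=(a_n/a_0)|$, $n\geq1$, are part of a set of independent variables generating $F_\pi$ over $k$. We have $\delta_\eta^n(y|)\in q_{n+1}+k(q_1,\dotsc,q_n)$, so $y|$ is admissible.

\emph{Case 2: $\ad z$ is locally finite.} Choose finitely many eigenvectors that generate an infinite dimensional subalgebra. Let $V$ be the smallest $\ad z$-stable subspace containing them and $z$. It is finite dimensional and $*$-invariant, so it has a basis $z,x_1,\dotsc,x_m$ of eigenvectors. One of the two eigenspaces of $*$ is infinite dimensional. Choose $e_0,\dotsc,e_m$ in that eigenspace, linearly independent modulo $V$. The elements $\pi,\eta$ of Proposition~\ref{prop:quadric} satisfy $\pi^*=\pm\pi$ and $\eta^*=\pm\eta$, and we may take $y=x_i/z$ for a suitable $i$.
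\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:GA}]
Let $D=\DL$ be finitely generated and infinite dimensional over its center $Z$. Then $L$ is nonabelian.

In characteristic $p$, moreover, $L$ is not locally finite. Otherwise, as above, $D$ would be generated over $Z$ by a division subring $D_0$ that is finite dimensional over its own center. That center would lie in $Z$. So $ZD_0$ would be a division ring of finite dimension over $Z$, and it would equal $D$.

Theorem~\ref{theo:zero} or Theorem~\ref{theo:odd} now gives symmetric free generators of a free group $k$-algebra. By \cite[Lemma~2.1]{GS}, elements of a division ring that freely generate a free group algebra over one central subfield do so over every central subfield.
\end{proof}

\begin{rem}\label{rem:two}
Let $k$ have characteristic two, and suppose that $\ad z$ is not locally finite for some $z\in L$. Then Case~1, with $\phi=y$ and without the involution, still shows that $\DL$ contains a free group algebra. We have not been able to treat the remaining Lie algebras that are not locally finite. The form in Step~1 comes from the Hessian of $\eta$, and in characteristic two Hessians are alternating.
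\end{rem}

\section{Free group algebras in the Malcev--Neumann division ring of fractions of an orderable group}\label{sec:groups}

In this section $k$ is any field. For an ordered group $G$, let $k((G))$ be the division ring of formal series with well-ordered support. Its division subring $k(G)$ does not depend on the order \cite{Hu}, and every involution of $G$ extends to it \cite[Theorem~2.9]{FGS13}. We also use Neumann's lemma \cite{Ne}: a well-ordered set of elements greater than $1$ generates a well-ordered semigroup, and each element of that semigroup is a product of elements of the set in only finitely many ways.

We begin with the Heisenberg group. Put $\varphi(Y)=1+Y/(1+Y^2)$.

\begin{prop}\label{prop:Heisenberg}
Let $\mathbb H=\langle x,y\rangle$ be the Heisenberg group, with $yx=cxy$ and $c$ central. Then $\varphi(y)$ and $\varphi(x)$ freely generate a free group $k$-algebra in $k(\mathbb H)$.
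\end{prop}

\begin{proof}
Let $C=k(c)$ and $K=C(x)$, and let $\sigma$ be the $C$-automorphism of $K$ with $\sigma(x)=cx$. The Ore ring of fractions $k(\mathbb H)$ embeds in $K((y;\sigma))$, where $ya=\sigma(a)y$ for $a\in K$.

We use systems over $\Lambda=k[X,X^{-1}]$. We evaluate them in $K[[y;\sigma]]$, with $t=y$ and $X\mapsto f=\varphi(x)$, and in $\series$, with $t=Y_1$ and $X\mapsto1+Y_2$. The elements $\varphi(t)$ and $\varphi(t)^{-1}$ are values of systems with matrices
\[
\begin{pmatrix}0&1\\-1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}-1&1\\-1&0\end{pmatrix},
\]
and $X^{\pm1}$ are values of systems of size zero. Let $\alpha\in k[\mathbb F]$. By Lemma~\ref{lem:systems}, $\alpha(\varphi(t),X)$ is the value, in both algebras, of a system $(\varepsilon,\lambda,T,\nu)$ in which $T$ is block upper triangular with these diagonal blocks. In particular $T\in GL_n(\Lambda)$.

The value in $K[[y;\sigma]]$ is
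\[
\varepsilon+\sum_{j\geq0}\lambda\,\sigma\bigl((T\sigma)^j\nu\bigr)y^{j+1}.
\]
Suppose that it is zero, and let $M$ be the $K$-span of the columns $(T\sigma)^j\nu$. Then $\varepsilon=0$, $T\sigma(M)\subseteq M$ and $\lambda\sigma(M)=0$.

We claim that $M$ is spanned by $M_0=M\cap C^n$. We may suppose that $r=\dim M>0$. Let $a$ span $\bigwedge^rM$ and have coprime coordinates in $C[x]$. With $T'=\bigwedge^rT$, we have
\[
T'(x)\,a(cx)=\mu(x)\,a(x)\qquad\text{for some }\mu\in K.
\]
Put $q=(1+x^2)(1+x+x^2)$. The matrix $T'$ is invertible over $C[x,q^{-1}]$, so coprimality shows that $\mu$ is a unit of this ring. Thus $\mu=\kappa\mu_0$, with $\kappa\in C$, $\mu_0\in k(x)$ and $\mu_0(0)=1$.

Since $f(0)=f(\infty)=1$, the matrices $T'(0)$ and $T'(\infty)$ are invertible matrices over $k$. Setting $x=0$ shows that $\kappa$ is an eigenvalue of $T'(0)$. So $\kappa$ is algebraic over $k$, and hence $\mu\in k(x)$. Let $a$ have degree $d$. Comparing leading terms at infinity shows that $\mu(\infty)$ is finite and nonzero, and that $c^{-d}\mu(\infty)$ is an eigenvalue of $T'(\infty)$. As $c$ is transcendental over $k$, we get $d=0$. The claim follows.

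In particular $\sigma(M)=M$. Write $T=\sum T_jX^j$, $\lambda=\sum\lambda_jX^j$ and $\nu=\sum\nu_jX^j$, with coefficients over $k$. The powers of $f$ are linearly independent over $C$, so
\[
\nu_j\in M_0,\qquad T_jM_0\subseteq M_0,\qquad\lambda_jM_0=0\qquad\text{for all }j.
\]
Hence the value of the system in $\series$ is zero, that is, $\alpha(\varphi(Y_1),1+Y_2)=0$. The substitution $Y_1\mapsto Y_1/(1+Y_1^2)$, $Y_2\mapsto Y_2$ is an automorphism of $\series$. By the Magnus--Fox theorem, $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:groups}]
Replacing $G$ by the subgroup generated by two noncommuting elements and their images under $*$, we may suppose that $G$ is finitely generated. Fix an order on $G$. By \cite[Sections~3.2 and~3.3]{Sa14}, either $G$ contains a free monoid of rank two, or every convex jump of $G$ is central. The latter means that $(H,G)\subseteq H'$ whenever $H'\subsetneq H$ are consecutive convex subgroups. In that case all convex subgroups are normal.

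\emph{Case 1: $G$ contains a free monoid of rank two.} Then there are infinitely many elements $w_1,w_2,\dotsc$ that freely generate a free monoid. The same is true of the $w_i^*$, of the $w_i^{-1}$ and of the $(w_i^*)^{-1}$. After possibly exchanging the sequences $(w_i)$ and $(w_i^*)$ and renumbering, we may suppose that $w_i\leq w_i^*$ for $i=1,2$, and that $w_1,w_2$ are both greater or both less than $1$.

Put $\alpha_i=w_i$ if $w_i=w_i^*$, and $\alpha_i=w_i+w_i^*$ otherwise. If $w_1,w_2<1$, replace each $\alpha_i$ by its inverse. Now $\alpha_1,\alpha_2$ are symmetric. The least elements $u_1,u_2$ of their supports are greater than $1$ and freely generate a free monoid.

By Neumann's lemma, $Y_i\mapsto\alpha_i$ defines a homomorphism $\series\to k((G))$. It is injective. Indeed, the words occurring in a nonzero series take distinct values at $(u_1,u_2)$, and the least of these values lies in the support of the image. By the Magnus--Fox theorem, $1+\alpha_1$ and $1+\alpha_2$ are the required elements.

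\emph{Case 2: every convex jump is central.} Among the nontrivial commutators of pairs from a finite generating set, choose one that lies in the highest convex jump $H'\subsetneq H$. Then $G/H$ is abelian, and $G/H'$ is a nonabelian torsion-free nilpotent group of class two.

Let $N$ consist of the elements of $G$ that have a positive power in the third term of the lower central series. It is a $*$-invariant normal subgroup contained in $H'$, and $Q=G/N$ is nonabelian, torsion-free and nilpotent. By \cite[Proposition~2.4]{FGS19}, quoted as \cite[Proposition~7.2]{Sa20}, there exist $x,y\in Q$ that generate a Heisenberg group and satisfy $x^*=x^{\pm1}$ and $y^*=y^{\pm1}$.

Let $a\in G$ be a preimage of $x$. If $x^*=x^{-1}$, put $\alpha=a+a^*$. If $x^*=x$, put $\alpha=aa^*+(aa^*)^{-1}$ and replace $x$ by $x^2$. In both cases $\alpha$ is symmetric, and it is the sum of two elements of $G$ lying over $x$ and $x^{-1}$. Define $\beta$ from $y$ in the same way. The elements $x,y$ still generate a Heisenberg group.

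Order $Q$, and reorder $G$ lexicographically, using the order of $Q$ first and the original order on $N$ next. Let $R$ be the subring of $k((G))$ formed by the series whose support meets each coset of $N$ in a finite set. Summing coefficients over cosets gives a homomorphism $\Pi\colon R\to k((Q))$. Suppose that the least coset meeting the support of an element of $R$ meets it in a single point. Then that element is a unit of $R$, by the geometric series and Neumann's lemma for $Q$.

It follows that $\alpha$ and $\beta$ are units of $R$, and that their inverses are supported on cosets greater than $N$. So $A=1+\alpha^{-1}$ and $B=1+\beta^{-1}$ are units of $R$. They are symmetric elements of $k(G)$, with $\Pi(A)=\varphi(x)$ and $\Pi(B)=\varphi(y)$. By Proposition~\ref{prop:Heisenberg}, they freely generate a free group $k$-algebra.
\end{proof}

\end{document}
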